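# A local fluctuation theorem under local hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A box of weakly coupled reversible Anosov systems is shown to obey the local fluctuation theorem, with an error of surface order, while interacting with an environment that need not be hyperbolic, reversible or ergodic. It suffices that the environment amplify perturbations more slowly than the Anosov systems do. The threshold is sharp: a faster environment, weakly coupled to one site, can lock a chain of any length in a state of negative entropy creation.*

## 1. Introduction.

The fluctuation theorem of Gallavotti and Cohen, [GC], compares the probabilities of opposite values of the phase space contraction in the stationary state of a reversible transitive Anosov map. In a large system such fluctuations are too rare to be seen. Gallavotti, [Ga], therefore considered the contraction occurring in a part $V_0$ of a reversible chain of weakly coupled Anosov maps. He argued, without claiming a proof, that its average $u$ over a space–time box $V=V_0\times[0,T)$ has a distribution

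$$\pi_V(u)=e^{|V|\zeta(u)+O(|\partial V|)},\qquad \zeta(u)-\zeta(-u)=u,\tag{1.1}$$

uniformly in the length of the chain. His variable is $p=u/\eta_+$, where $\eta_+$ is the mean of $u$.

Maes, [Ma], proved the symmetry for space–time Gibbs distributions, and [MRV] did so for some interacting particle systems. Following the symbolic approach of [PS2], Bonetto, Falco and Giuliani, [BFG], proved a large deviation principle for the local contraction of weakly coupled Anosov maps of the two-torus. The global theorem has been extended to weak Gibbs states, [CJPS], and to systems driven by a reversible environment which evolves on its own, [BGG].

The local results above have global hypotheses: the *whole* system is uniformly hyperbolic, or has a space–time Gibbs structure. An observer of $V_0$ cannot check this, and the surroundings of a chaotic sample usually have attractors, regular motions or no time reversal. Nor can the surroundings be dismissed as a boundary effect, because feedback is known to modify fluctuation relations, [SU].

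In this paper we prove that *chaoticity and reversibility are needed only where the measurement is made*, provided the rest is not too fast. Let $\lambda>1$ be the expansion rate of the Anosov maps, and $\rho$ the rate at which the environment can amplify its own perturbations.

1. If $\rho<\lambda$, then in every natural stationary state the history of $V_0$ has the same distribution as that of the isolated box, up to corrections of surface order (Theorem 1).
2. Consequently (1.1) holds, for windows of width of order $|\partial V|$, in the whole interior of the domain of $\zeta$. The function $\zeta$ depends neither on the environment nor on the stationary state (Theorem 2).
3. If $\rho>\lambda$ the conclusion can fail, however weak the coupling and however large the box (Theorem 3).

The chains of [Ga], with an arbitrary mixing Anosov map at each site, are the special case with no environment, so they too receive a complete proof. We keep the assumption of weak coupling inside the box. We do not prove that $\zeta$ is analytic, and we leave the case $\rho=\lambda$ open.

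Markov partitions of the whole system are not available here. Instead we follow regular densities on unstable graphs, a method due to [HPS], [PS1], [Do]. For hyperbolic estimates adapted to many sites see [PS2], [FLM], [PST]. The new step is a change of variables on such a graph which disconnects $V_0$ at a cost of surface order (§4). The symmetry then comes from the identity of Evans and Searles, [ES]. The counterexample is a form of control of chaos, [OGY], by boundary pinning, [GCS]. What is added is that the controller can be made weakly coupled and only slightly faster than the chain.

## §2. Reversible boxes of Anosov systems in an environment.

Let $M$ be a compact connected Riemannian manifold and $f$ a smooth mixing Anosov diffeomorphism of $M$. Let $I$ be an isometry with $I^2=1$ and $IfI=f^{-1}$. We suppose that

$$|Df\,v|\ge\lambda|v|\quad\text{for } v\in E^u,\qquad \lambda>1.\tag{2.1}$$

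By reversibility $|Df\,v|\le\lambda^{-1}|v|$ on $E^s$. Any $\lambda>1$ below the minimal asymptotic expansion rate can be achieved by averaging an adapted metric with its image under $I$. A change of metric alters the quantity $X_V$ below only by $O(|V_0|)$.

*Norms.* On a product of spaces, $\operatorname{dist}$ is the **sum** of the distances of the components. We embed $M$ isometrically in some $\mathbb R^k$ and regard derivatives as matrices which vanish on normal vectors. For a matrix with blocks $A_{ij}$ labeled by sites, set

$$\|A\|=\max\Big(\max_i\sum_j|A_{ij}|,\ \max_j\sum_i|A_{ij}|\Big),\qquad \|A\|_1=\sum_{i,j}|A_{ij}|.$$

A map whose derivative has $\|\cdot\|\le c$ is $c$-Lipschitz, and

$$\|AB\|\le\|A\|\|B\|,\qquad \|AB\|_1,\ \|BA\|_1\le\|A\|\,\|B\|_1.\tag{2.2}$$

Let $F$ be an isomorphism between two tangent spaces with orthogonal projections $\Pi,\Pi'$. Write $F^+$ for its inverse and $J(F)$ for its Jacobian. For two such matrices,

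$$F^+-\tilde F^+=F^+(\tilde F-F)\tilde F^++F^+(\Pi'-\tilde\Pi')+(\Pi-\tilde\Pi)\tilde F^+,\tag{2.3}$$

as one checks from $F^+F=\Pi$ and $FF^+=\Pi'$. If $F,\tilde F$ and their inverses are bounded in $\|\cdot\|$, then also

$$|\log J(F)-\log J(\tilde F)|\le C\big(\|F-\tilde F\|_1+\|\Pi-\tilde\Pi\|_1\big).\tag{2.4}$$

Indeed $J(F)^2=\det H$ with $H=F^TF+1-\Pi$, and concavity gives $\log\det H-\log\det\tilde H\le \operatorname{Tr}\tilde H^{-1}(H-\tilde H)$. In our applications $\|\Pi-\tilde\Pi\|_1$ is at most $C$ times the distance between the base points.

*The system.* Let $\Lambda$ be a finite set of sites, and let the environment $E$ be a finite product of lines and circles. The evolution is a $C^1$ map $S:z=(x,e)\mapsto(x',e')$ of $M^\Lambda\times E$, not necessarily invertible. Letting $f$ and $I$ act site by site, we assume:

**(H1)** $\operatorname{dist}(x_i',fx_i)\le\varepsilon$ for all $i$, $\ \|\partial_xx'-Df(x)\|\le\varepsilon$, and $\|\partial_ex'\|\le\varepsilon$.

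**(H2)** $\|\partial_xe'\|\le K$, and $\|\partial_ee'(z_{n-1})\cdots\partial_ee'(z_0)\|\le K\rho^n$ along every orbit, for all $n\ge1$.

**(H3)** $\|DS(z)-DS(\tilde z)\|_1\le K\operatorname{dist}(z,\tilde z)$.

For finite range interactions (H3) is just a bound on second derivatives. The environment can be, for instance, any lattice of finitely coupled circle maps, with uniformly bounded second derivatives and $\|\partial_ee'\|\le\rho$. It may have sinks and many stationary states, and it may be strongly driven by $x$.

A *natural state* $\mu$ is a weak limit point of $\frac1n\sum_{j<n}S^j_*\nu$, where $\nu$ is a probability under which $x$ is absolutely continuous given $e$. Such states exist if the orbits stay in a compact set. They include all physical (SRB) measures.

Let $V_0\subset\Lambda$, and let $\pi$ denote restriction to the sites of $V_0$. Given a map $R$ of $M^{V_0}$, its *defect* with respect to $S$ is

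$$\Delta(S,R)=\sup_z\Big[\operatorname{dist}(\pi Sz,R\pi z)+\|D(\pi S)(z)-D(R\pi)(z)\|_1\Big].\tag{2.5}$$

A *bulk rule* is a translation covariant family of maps $R_B$ of $M^B$, one for each box $B\subset\mathbb Z^d$, with three properties:

**(R1)** $R_B$ satisfies (H1) and (H3), with no environment.

**(R2)** $R_B$ is a diffeomorphism and $IR_BI=R_B^{-1}$.

**(R3)** If $B$ is partitioned into boxes $B_j$, then $\Delta(R_B,\prod_jR_{B_j})\le K\sum_j|\partial B_j|$.

Here $|\partial B|$ is the number of lattice bonds leaving $B$. Our last hypothesis says that the system follows the bulk rule inside $V_0$:

**(H4)** $V_0$ is a box and $\Delta(S,R_{V_0})\le K|\partial V_0|$.

Any reversible, translation invariant, weakly coupled finite range map gives a bulk rule, by taking periodic boundary conditions. Then (H4) holds if $S$ agrees with that map at the sites of $V_0$ away from the boundary.

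The chains of [Ga] have $R_B=S'_B\times(S'_B)^{-1}$, with $S'_B$ a nearest neighbor map and $I$ the exchange of the two factors. The inverse is not of finite range. However (H1) passes to inverses by the Neumann series, and (H3) and (R3) pass to inverses by (2.2) and (2.3), with changed constants. For $S=R_\Lambda$, (H4) then follows from (R3).

*Histories.* Put $V=V_0\times[0,T)$, $|V|=T|V_0|$ and $|\partial V|=|V_0|+T|\partial V_0|$. Let $\mathsf P_V$ be the law on $M^V$ of the history $\omega=(\pi S^tz)_{0\le t<T}$, when $z$ has law $\mu$. Let $\mathsf Q_V$ be the law of $(R^tx)_{0\le t<T}$, when $x$ is uniformly distributed on $M^{V_0}$.

*Definition: For a continuous $\varphi\ge0$ set $\varphi^r(\omega)=\max\{\varphi(\omega'):\operatorname{dist}(\omega,\omega')\le r\}$. Two laws $\mathsf P,\mathsf Q$ are $r$-close if, for all such $\varphi$,*

$$\mathsf P(\varphi)\le e^r\mathsf Q(\varphi^r),\qquad \mathsf Q(\varphi)\le e^r\mathsf P(\varphi^r).\tag{2.6}$$

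The function $\varphi^r$ is continuous. Closeness is preserved by mixtures, by weak limits and by products with a common factor. The parameters $r$ add when the relation is chained, and a $c$-Lipschitz map, $c\ge1$, turns $r$ into $cr$. Two laws are $r$-close if their ratio lies between $e^{-r}$ and $e^{r}$, or if they are the laws of two variables at distance at most $r$.

Unless stated otherwise, constants depend only on $f,K,\rho,d$. *They never depend on $\Lambda$, $E$, $V_0$, $T$ or $\mu$.*

**Theorem 1.** *Let $\rho<\lambda$. There are $\varepsilon_0>0$ and $C$ such that the following holds for $\varepsilon\le\varepsilon_0$. If $S$ satisfies (H1)–(H3), $V_0\subset\Lambda$ is any set and $R$ satisfies (H1), (H3), then in every natural state $\mathsf P_V$ and $\mathsf Q_V$ are $C\big(|V_0|+T\Delta(S,R)\big)$-close.*

As in [Ga], the *local entropy creation rate* and its sum over $V$ are

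$$\eta_{V_0}(z)=-\log J\Big(\frac{\partial(\pi x')}{\partial(\pi x)}\Big),\qquad X_V(z)=\sum_{t=0}^{T-1}\eta_{V_0}(S^tz).\tag{2.7}$$

**Theorem 2.** *Assume (H1)–(H4) and (R1)–(R3), with $\rho<\lambda$ and $\varepsilon$ small enough in terms of $f,K,\rho$. Let $\mu$ be any natural state.*

*(a) For every bounded interval $\mathcal J$, with $\mathcal J^+$ its $C|\partial V|$-neighborhood,*

$$\mu(X_V\in-\mathcal J)\le e^{-\inf\mathcal J+C|\partial V|}\,\mu(X_V\in\mathcal J^+).\tag{2.8}$$

*(b) There is a convex function $g$, depending only on the bulk rule, such that $g(\beta)=g(-1-\beta)$ and, uniformly for $\beta$ in bounded sets,*

$$\log\mu(e^{\beta X_V})=|V|\,g(\beta)+O(|\partial V|).\tag{2.9}$$

*(c) Let $\zeta(u)=\inf_\beta\,(g(\beta)-\beta u)$ and $u^*=\lim_{\beta\to\infty}g(\beta)/\beta$. For each $0\le u_0<u^*$ there is $C_0$, depending also on $u_0$ and the bulk rule, such that for $|u|\le u_0$ and $w\ge C_0|\partial V|$,*

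$$\Big|\log\mu\big(\big|X_V-u|V|\big|\le w\big)-|V|\,\zeta(u)\Big|\le C_0w,\qquad \zeta(u)-\zeta(-u)=u.\tag{2.10}$$

One has $\zeta(u)=-\infty$ for $|u|>u^*$. If the mean of $X_V/|V|$ tends to $\eta_+>0$ on large boxes, Jensen's inequality gives $u^*\ge\eta_+$; this is the condition $p^*\ge1$ of [Ga]. Taking $V_0=\Lambda$ and $S=R_\Lambda$ shows that $\zeta$ is also the rate function per site of the isolated lattice.

**Theorem 3.** *There are $f$, with $\lambda=2+\sqrt3$, and $K$ with the following property. For every $\rho>\lambda$ and every small $\varepsilon>0$ there are a bulk rule and $h>0$ such that, for each $L$, some system on $\Lambda=V_0=\{1,\dots,L\}$ satisfies (H1)–(H4), touches the environment only at site $1$, and has an attracting fixed point $z^*$ with $\eta_{V_0}(z^*)=-hL$.*

*Whatever $C$ is chosen, (2.8) then fails for large $L$ and $T$ in the natural states generated by any everywhere positive initial density.*

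## §3. Continuation along the unstable leaves.

Until the last step of §4 we assume the one-step bound $\|\partial_ee'\|\le\rho$, with $1\le\rho<\lambda$. Fix $\gamma>0$ so that

$$\lambda_1:=\lambda-5\gamma>\rho+2\gamma,\qquad \lambda^{-1}+2\gamma<1.\tag{3.1}$$

Let $W_0$ be an unstable leaf of $f$, let $W_t=f^tW_0$ with its intrinsic metric, and put $\mathcal W_t=W_t^\Lambda$. We use the following standard facts, [HPS], [KH]. The leaves are complete and simply connected. They are smooth, with uniform local bounds. Since $f$ is mixing, for every $\delta'>0$ all leaf balls of a large enough radius are $\delta'$-dense in $M$.

Choose a smooth subbundle $N\subset TM$ close to $E^s$, and let $\mathbb B$ be the ball of radius $\delta$ in $\mathbb R^k$. For $a\in W_t$ and $b\in\mathbb B$ put

$$\tau(a,b)=\exp_a(b^N),$$

where $b^N$ is the orthogonal projection of $b$ on $N_a$. Restricted to $b\in N_a$, the map $\tau$ is a diffeomorphism on pieces of a fixed size. Hence a point near $f(a)$ is uniquely of the form $\tau(a',b')$, with $a'$ near $f(a)$ in $W_{t+1}$ and $b'\in N_{a'}$ small.

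Applying this to each $x_i'$ lifts $S$ to maps $\hat S_t:(a,b,e)\mapsto(a',b',e')$. We also unroll the circles of $E$ and multiply $e$ by a small factor $s$. Write $y=(b,e)$ and

$$D\hat S_t=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}\quad\text{in the variables }(a,y).$$

**Lemma 1.** *One can choose $N,\delta,s,\varepsilon_0$, in this order, so that $\hat S_t$ preserves the condition $b\in\mathbb B^\Lambda$ and*

$$\|\mathsf A-\mathsf A^0\|,\ \|\mathsf B\|,\ \|\mathsf C\|\le\gamma,\qquad\|\mathsf D\|\le\rho+\gamma.\tag{3.2}$$

*Here $\mathsf A^0$ is block diagonal, and maps $T_{a_i}W_t$ onto $T_{a_i'}W_{t+1}$ expanding by at least $\lambda-\gamma$. Moreover $D\hat S_t$ is $C$-Lipschitz in $\|\cdot\|_1$. The same holds for the lift $\hat R_t$ of $R$, with $\|\mathsf D\|\le\lambda^{-1}+\gamma$, and $\Delta(\hat S_t,\hat R_t)\le C\Delta(S,R)$.*

*Proof.* For $\varepsilon=0$ and $b=0$, the part of the derivative not involving $e$ is diagonal in the sites. At each site $\mathsf A=Df|_{E^u}$ and $\mathsf C=0$, while $\mathsf B$ and $\mathsf D$ are the components of $Df|_N$ along $E^u$ and $N$. If $N$ is close to $E^s$, then $\mathsf B$ is small and $|\mathsf D|$ exceeds $\lambda^{-1}$ by as little as we wish.

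In general $D\hat S_t$ is the product of $DS$ with two block diagonal matrices, the derivatives of $\tau$ and of its local inverse. Their blocks are bounded and Lipschitz. So passing to $|b_i|\le\delta$ and $\varepsilon>0$ changes the above matrices by $O(\delta+\varepsilon)$ in $\|\cdot\|$. For $\mathsf A^0$ we take $Df|_{E^u}$ followed by the projection on the tangent space at $a'$.

The block $\partial_ee'$ is not affected by the rescaling. The block from $(a,b)$ to $e'$ is $O(Ks)$, and the block from $e$ to $(a',b')$ is $O(\varepsilon/s)$. This gives (3.2), and also $|b_i'|\le(\lambda^{-1}+\gamma)\delta+O(\varepsilon)\le\delta$. The Lipschitz bound and the bound on the defect follow from the same product formula and (2.2). ∎

We call a positive density $\psi$ *$\ell$-regular* if $\log\psi$ is $\ell$-Lipschitz. The next lemma shows that, on the image of a horizontal leaf, the environment is a regular function of $a$. This is where $\rho<\lambda$ is used.

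**Lemma 2.** *Let $\Gamma_0$ be a constant function on $\mathcal W_0$. There are functions $\Gamma_t$ on $\mathcal W_t$ and diffeomorphisms $F_t:\mathcal W_t\to\mathcal W_{t+1}$ such that*

$$\hat S_t(a,\Gamma_ta)=(F_ta,\Gamma_{t+1}F_ta),\qquad\|D\Gamma_t\|\le1,\qquad\|DF_t^+\|\le\lambda_1^{-1}.$$

*The matrices $D\Gamma_t$ and $DF_t$ are $C$-Lipschitz in $\|\cdot\|_1$. The image of an $\ell$-regular density under $F_{n-1}\circ\dots\circ F_0$ is $(C+\ell\lambda_1^{-n})$-regular.*

*Proof.* Given $\Gamma_t$, with $U=D\Gamma_t$ and $\|U\|\le1$, the first formula defines $F_t$. Its derivative $F=\mathsf A+\mathsf BU$ is within $2\gamma$ of $\mathsf A^0$, so $\|F^+\|\le(\lambda-3\gamma)^{-1}$. A local diffeomorphism between complete manifolds which expands lengths is a covering. As $\mathcal W_{t+1}$ is simply connected, $F_t$ is a diffeomorphism. Thus $\Gamma_{t+1}$ is defined, and

$$D\Gamma_{t+1}=GF^+,\qquad G=\mathsf C+\mathsf DU,\qquad\|G\|\le\rho+2\gamma<\lambda_1.$$

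This completes the induction.

Consider two pairs $(F,G)$ and $(\tilde F,\tilde G)$, with $\|F^+\|,\|\tilde F^+\|\le\lambda_1^{-1}$ and $\|\tilde G\|\le\lambda_1$. Let their base points be $a,\tilde a$, with images $a',\tilde a'$. By (2.2) and (2.3),

$$\|GF^+-\tilde G\tilde F^+\|_1\le\frac{\|G-\tilde G\|_1+\|F-\tilde F\|_1}{\lambda_1}+C\operatorname{dist}(a,\tilde a)+C\operatorname{dist}(a',\tilde a').\tag{3.3}$$

Take two points at time $n$, with preimages $a_t,\tilde a_t$. Their distances satisfy $\alpha_t\le\lambda_1^{t-n}\alpha_n$. Put $u_t=\|D\Gamma_t(a_t)-D\Gamma_t(\tilde a_t)\|_1$. Lemma 1 gives

$$\|F-\tilde F\|_1\le\gamma u_t+C\alpha_t,\qquad\|G-\tilde G\|_1\le(\rho+\gamma)u_t+C\alpha_t.$$

By (3.3), $u_{t+1}\le\kappa u_t+C\alpha_{t+1}$ with $\kappa=(\rho+2\gamma)/\lambda_1<1$. Since $u_0=0$, we get $u_n\le C\alpha_n$, and both Lipschitz bounds follow.

By (2.4), $\log J(DF_t)$ is then $C$-Lipschitz. The image density at $a_n$ is $\psi(a_0)/\prod_{t<n}J(DF_t(a_t))$, and the last claim follows by summing a geometric series. ∎

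**Lemma 3.** *Let $B$ be a finite set. Let $a\in W_t^B$ have an $\ell$-regular probability density $\psi$, and let $b$ be independent and uniform in $\mathbb B^B$. Then $(\tau(a_i,b_i))_{i\in B}$ has density $e^{O((1+\ell)|B|)}$ with respect to the normalized volume of $M^B$.*

*Proof.* For $c\in W_t$ let $m_c$ be the image under $\tau$ of the product of two measures: leaf volume on the ball of radius $r_0$ about $c$, and the uniform law on $\mathbb B$. Its density at $x$ is a sum over the representations $x=\tau(a,b)$, with $a$ in the ball and $b\in N_a\cap\mathbb B$.

The number of terms is bounded, by the local injectivity of $\tau$, and each term is bounded. If $r_0$ is large, the density of leaf balls provides a term with $|b|\le\delta/2$, and that term is bounded below. So the density of $m_c$ lies between two positive constants.

By regularity of $\psi$,

$$\psi(a)=e^{O((1+\ell)|B|)}\int\psi(c)\prod_i\mathbf 1\{\operatorname{dist}(a_i,c_i)\le r_0\}\,dc .$$

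The law in question is therefore $e^{O((1+\ell)|B|)}\int\psi(c)\bigotimes_im_{c_i}\,dc$. ∎

Leaf balls grow at most exponentially. So, for a fixed large $\ell_0$ and a point $o\in W_0$, the function $\psi_0(a)=\mathrm{const}\prod_ie^{-\ell_0\operatorname{dist}(a_i,o)}$ is an $\ell_0$-regular probability density.

## §4. Expansion rates. Isolating the box.

Write $\Delta=\Delta(S,R)$ and $r=|V_0|+T\Delta$.

**Proposition.** *Let $\Gamma_n$ be one of the graphs of Lemma 2, and let $a\in\mathcal W_n$ have an $\ell$-regular probability density $\psi$. Then the law of the history in $V$ of the point $(a,\Gamma_na)$ is $C(1+\ell)r$-close to $\mathsf Q_V$.*

*Proof.* Renumber the times so that $n=0$; now $\Gamma_0$ need not be constant. Fix $b_0\in\mathbb B^{V_0}$. Lemma 2, applied to $R$ with initial constant $b_0$, gives graphs $\Gamma^R_t$ and maps $F^R_t$. Define a hybrid evolution by

$$\tilde F_t(a)=\big(F_t^R(\pi a),\ (F_ta)_{\Lambda\setminus V_0}\big).\tag{4.1}$$

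Under it the box evolves autonomously. The other sites still feel the environment through the *original* functions $\Gamma_t$. Hence the sensitivity of the environment to a change of the motion inside the box never enters.

The derivative of $\tilde F_t$ is within $4\gamma$ of a block diagonal matrix expanding by at least $\lambda-\gamma$. As in Lemma 2, $\tilde F_t$ is a diffeomorphism and $\|D\tilde F_t^+\|\le\lambda_1^{-1}$. Given an orbit $a_{t+1}=F_ta_t$, let $\tilde a_t$ be the hybrid orbit with the same *final* point, $\tilde a_T=a_T$. This defines a diffeomorphism $\Phi:a_0\mapsto\tilde a_0$.

*The orbits are close.* Let $\pi\Gamma_t$ denote the $b$-components of $\Gamma_t$ in $V_0$, and put

$$\alpha_t=\operatorname{dist}(a_t,\tilde a_t),\qquad\xi_t=\operatorname{dist}\big(\pi\Gamma_ta_t,\ \Gamma^R_t\pi\tilde a_t\big).$$

The points $\tilde F_ta_t$ and $F_ta_t$ differ only in $V_0$. By Lemma 1 their distance is at most

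$$C\Delta+\gamma\operatorname{dist}(\Gamma_t^R\pi a_t,\pi\Gamma_ta_t)\le C\Delta+\gamma(\alpha_t+\xi_t).$$

Using the expansion of $\tilde F_t$ for $\alpha$, and the bounds on $\hat R_t$ for $\xi$, we obtain

$$\lambda_1\alpha_t\le\alpha_{t+1}+\gamma(\alpha_t+\xi_t)+C\Delta,\qquad\xi_{t+1}\le(\lambda^{-1}+\gamma)\xi_t+\gamma\alpha_t+C\Delta.$$

Sum both inequalities over $t<T$ and add them. Since $\alpha_T=0$ and $\xi_0\le2\delta|V_0|$,

$$(\lambda_1-1-2\gamma)\sum_{t<T}\alpha_t+(1-\lambda^{-1}-2\gamma)\sum_{t<T}\xi_t\le Cr.\tag{4.2}$$

Both coefficients are positive by (3.1).

*The expansion rates are close.* Put $h_t=\Delta+\alpha_t+\xi_t$ and

$$u_t=\|D(\pi\Gamma_t)(a_t)-D(\Gamma_t^R\pi)(\tilde a_t)\|_1,$$

so that $u_0\le|V_0|$. Set

$$F=DF_t(a_t),\quad G=D(\pi\Gamma_{t+1}F_t)(a_t),\quad\tilde F=D\tilde F_t(\tilde a_t),\quad\tilde G=D(\Gamma^R_{t+1}\pi\tilde F_t)(\tilde a_t).$$

The rows of $F-\tilde F$ outside $V_0$ contribute at most $C\alpha_t$ to $\|\cdot\|_1$, by Lemma 2. In the rows inside $V_0$, and in $G$, we may replace $D\hat S_t$ by $D(\hat R_t\pi)$ at a cost $C\Delta$. We may then move its base point to $(\pi\tilde a_t,\Gamma_t^R\pi\tilde a_t)$ at a cost $C(\alpha_t+\xi_t)$. What remains is the block $\mathsf B$, respectively $\mathsf D$, of $\hat R_t$ applied to the difference of the slopes. Hence

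$$\|F-\tilde F\|_1\le\gamma u_t+Ch_t,\qquad\|G-\tilde G\|_1\le(\lambda^{-1}+\gamma)u_t+Ch_t.$$

Since $u_{t+1}=\|GF^+-\tilde G\tilde F^+\|_1$, (3.3) gives $u_{t+1}\le\kappa u_t+C(h_t+\alpha_{t+1})$. By (4.2), $\sum_{t<T}u_t\le Cr$. Then (2.4) yields

$$|\log J(D\Phi)|\le\sum_{t<T}\big|\log J(DF_t(a_t))-\log J(D\tilde F_t(\tilde a_t))\big|\le Cr.\tag{4.3}$$

*Change of variables.* Let $\omega(a)$ be the true history, and let $\tilde\omega(\tilde a)$ be the $R$-history of $\tau(\pi\tilde a,b_0)$. By (4.2),

$$\operatorname{dist}(\omega(a),\tilde\omega(\Phi a))\le Cr,\qquad|\log\psi(a)-\log\psi(\Phi a)|\le C\ell r.$$

With (4.3) this gives

$$\int\varphi(\omega(a))\,\psi(a)\,da\le e^{C(1+\ell)r}\int\varphi^{Cr}(\tilde\omega(\tilde a))\,\psi(\tilde a)\,d\tilde a,$$

and likewise with $\omega$ and $\tilde\omega$ exchanged. The right side involves only the marginal of $\psi$ on $W_0^{V_0}$, which is again $\ell$-regular. The left side does not depend on $b_0$. Averaging over $b_0$ and applying Lemma 3 finishes the proof. ∎

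*Proof of Theorem 1.* Let $\mathsf P^{(n)}$ be the law of the history in the time window $[n,n+T)$, for the initial law $\nu$. It suffices to prove that

$$\limsup_n\mathsf P^{(n)}(\varphi)\le e^{Cr}\mathsf Q_V(\varphi^{Cr}),\qquad\mathsf Q_V(\varphi)\le e^{Cr}\liminf_n\mathsf P^{(n)}(\varphi^{Cr}),\tag{4.4}$$

because these inequalities pass to Cesàro averages and to their weak limits.

Condition on the initial value of $e$. By Lemma 3 with $B=\Lambda$, the law of $x$ is the image under $\tau$ of a law absolutely continuous with respect to $\psi_0\,da\,db$. Condition also on $b$. We are then on a constant graph, and $a$ has some probability density.

This density is an $L^1$ limit of regular ones. To see this, approximate it by a nonnegative Lipschitz function with compact support, add a small multiple of $\psi_0$, and normalize. By Lemma 2 each approximant is $(C+1)$-regular at all large times, with $C$ independent of the approximant. The Proposition gives (4.4) for the approximants, hence for their limit. Fatou's lemma removes the conditioning.

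It remains to replace the one-step bound by (H2). Choose $m$ with $K\rho^m+1<\lambda^m$. For small $\varepsilon$, the map $S^m$ satisfies (H1) and (H3) relative to $f^m$, with changed constants, and so does $R^m$. Also $S^m$ satisfies the one-step bound with $K\rho^m+1$. Indeed its $ee$-block is the product in (H2) plus terms containing a factor $\partial_ex'=O(\varepsilon)$. The chain rule and (2.2) give $\Delta(S^m,R^m)\le C\Delta$. So (4.4) holds for histories sampled every $m$ steps.

Write $n=mn'+j$ with $0\le j<m$, and take $\lceil T/m\rceil+1$ samples starting at time $mn'$. Fill the gaps with iterates of $R$, and keep only the times in $[n,n+T)$. This operation is $C$-Lipschitz and reproduces the true history within distance $CT\Delta$. On the reference side it gives the $R$-history started from the image of the volume under $R^j$. By (H1), $R$ is a local diffeomorphism homotopic to $f$, hence a diffeomorphism, and its Jacobian is $e^{O(|V_0|)}$. So that image has density $e^{O(|V_0|)}$, and (4.4) follows. ∎

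## §5. Symmetries. Local entropy creation and its fluctuations.

We now prove Theorem 2. Take $R=R_{V_0}$, and define on histories

$$X(\omega)=-\sum_{t<T}\log J(DR(\omega_t)),\qquad Z_V(\beta)=\mathsf Q_V(e^{\beta X}).$$

By (2.4), $X$ is $C$-Lipschitz, and by (H4) also $|X_V(z)-X(\omega(z))|\le C|\partial V|$. Moreover $|X|\le C|V|$. Theorem 1, applied to continuous cutoffs of $X$ and to $e^{\beta X}$, gives

$$\mu(X_V\in\mathcal J)\le e^{C|\partial V|}\mathsf Q_V(X\in\mathcal J^+),\qquad\mathsf Q_V(X\in\mathcal J)\le e^{C|\partial V|}\mu(X_V\in\mathcal J^+),\tag{5.1}$$

and $\mu(e^{\beta X_V})=Z_V(\beta)e^{O(|\partial V|)}$. Here and below constants may depend on a bound for $|\beta|$. It is thus enough to study $\mathsf Q_V$.

*Time reversal.* By (R2), $\Theta=IR^T$ is an involution of $M^{V_0}$. Its Jacobian is $e^{-X}$, where $X$ is regarded as a function of the initial point. Therefore $X\circ\Theta=-X$, and a change of variables gives the identity of [ES]:

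$$\mathsf Q_V\big(\varphi(-X)\big)=\mathsf Q_V\big(\varphi(X)\,e^{-X}\big).\tag{5.2}$$

Together with (5.1) this proves (a). It also gives $Z_V(\beta)=Z_V(-1-\beta)$.

*Cuts in space.* Let a box $B$ be partitioned into boxes $B_j$, and put $V=B\times[0,T)$ and $V_j=B_j\times[0,T)$. Apply Theorem 1 to a natural state of $S=R_B$ twice, once with $R=R_B$ and once with $R=\prod_jR_{B_j}$. By (R3) and (2.4),

$$\mathsf Q_V\ \text{ and }\ \bigotimes_j\mathsf Q_{V_j}\ \text{ are }\ C\sum_j|\partial V_j|\text{-close},\qquad X(\omega)=\sum_jX(\omega_{V_j})+O\Big(\sum_j|\partial V_j|\Big).\tag{5.3}$$

*Cuts in time.* We claim that

$$Z_{B\times[0,T_1+T_2)}=Z_{B\times[0,T_1)}\,Z_{B\times[0,T_2)}\,e^{O(|B|)}.\tag{5.4}$$

By Lemma 3 we may replace the uniform initial law by the image of $\psi_0\,da\,db$, at a cost $e^{O(|B|)}$. Fix $b$, and weight the initial points by $e^{\beta X}$, with $X$ summed over $[0,T_1)$.

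Backward orbits on the graphs contract. So this sum is a $C$-Lipschitz function of $a_{T_1}$, and the normalized weighted density at time $T_1$ is $C(1+|\beta|)$-regular. The Proposition, with $S=R=R_B$ and $\Delta=0$, shows that the next $T_2$ steps contribute the factor $Z_{B\times[0,T_2)}e^{O(|B|)}$. Integration over $b$ gives (5.4).

*Proof of (b).* If a space–time box $V'$ is tiled by translates of $V$, then (5.3) and (5.4) give

$$\frac{\log Z_{V'}}{|V'|}=\frac{\log Z_V}{|V|}+O\Big(\frac{|\partial V|}{|V|}\Big).$$

Any two boxes tile a common third one. Hence $|V|^{-1}\log Z_V(\beta)$ has a limit $g(\beta)$ as $|\partial V|/|V|\to0$, with the error stated in (2.9). The limit is convex, satisfies $|g(\beta)|\le C|\beta|$, and inherits the symmetry of $Z_V$.

*Proof of (c).* The symmetry of $\zeta$ follows by substituting $-1-\beta$ for $\beta$ in its definition. By convexity we can choose $\beta_1>1$ with $g(\beta_1)-g(\beta_1-1)>u_0$. For $|u|\le u_0$ the infimum defining $\zeta(u)$ is then attained in $[-\beta_1-1,\beta_1]$. The upper bound in (2.10) follows from (b) and Chebyshev's inequality.

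For the lower bound we avoid any smoothness assumption on $g$. We may suppose $|\partial V|/|V|$ small, since otherwise a large $C_0$ makes the window contain every value of $X_V$. Let $\mathsf Q^\beta=e^{\beta X}\mathsf Q_V/Z_V(\beta)$. By Chebyshev's inequality and the symmetry of $Z_V$, both $\mathsf Q^{\beta_1}(X<u|V|)$ and $\mathsf Q^{-\beta_1-1}(X\ge u|V|)$ are at most

$$e^{u_0|V|}\,Z_V(\beta_1-1)/Z_V(\beta_1)<\tfrac12 .$$

By continuity there is $\beta\in[-\beta_1-1,\beta_1]$ with $\mathsf Q^\beta(X\ge u|V|)=\frac12$. Two independent histories with law $\mathsf Q^\beta$ then satisfy $X(\omega)\ge u|V|>X(\omega')$ with probability $\frac14$.

View $V_0$ as a stack of $L$ layers. For $0\le j\le L$, let $s_j$ exchange the first $j$ layers of $\omega$ and $\omega'$, and call $\omega^j$ the first history of the new pair. Thus $\omega^0=\omega$ and $\omega^L=\omega'$. Each step changes $X(\omega^j)$ by at most $C|\partial V|$. On the above event, therefore, $\big|X(\omega^j)-u|V|\big|\le C|\partial V|$ for some $j$.

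Let $0\le\chi\le1$ be continuous, equal to $1$ on this window and zero outside its $1$-neighborhood. Then

$$\tfrac14Z_V(\beta)^2\le\sum_{j=0}^L(\mathsf Q_V\otimes\mathsf Q_V)\Big(\chi(X(\omega^j))\,e^{\beta(X(\omega)+X(\omega'))}\Big).\tag{5.5}$$

By (5.3), the sum $X(\omega)+X(\omega')$ changes by $O(|\partial V|)$ under $s_j$. Also by (5.3), $\mathsf Q_V\otimes\mathsf Q_V$ is $C|\partial V|$-close to a product of four laws, which is invariant under the isometry $s_j$. So we may change variables by $s_j$ in the $j$-th term, at the price of a factor $e^{C|\partial V|}$ and an enlargement of the window. Each term is then at most

$$e^{C|\partial V|}\,e^{\beta u|V|}\,Z_V(\beta)\,\mathsf Q_V\big(\big|X-u|V|\big|\le C|\partial V|\big).$$

Since $L\le|\partial V|$, we conclude that

$$\mathsf Q_V\big(\big|X-u|V|\big|\le C|\partial V|\big)\ge e^{|V|(g(\beta)-\beta u)-C|\partial V|}\ge e^{|V|\zeta(u)-C|\partial V|}.$$

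By (5.1) this completes the proof of Theorem 2. ∎

## §6. Fast environments.

We prove Theorem 3. On the two-torus let $f_0(p,q)=(q,4q-p)$, with a flat metric making the eigendirections orthogonal. Take $f=f_0\times f_0^{-1}$, and let $I$ exchange the factors. Then (2.1) holds with $\lambda=2+\sqrt3$.

With $\sigma(q)=\sin(2\pi q)/2\pi$, define on an interval $B$

$$S_B'(p,q)_i=\Big(q_i,\ 4q_i-p_i-\varepsilon\sigma(p_i)+\varepsilon\sigma(q_{i-1})+\varepsilon\sigma(q_{i+1})\Big),\tag{6.1}$$

omitting the neighbors outside $B$. This map and its inverse both have finite range. So $R_B=S'_B\times(S'_B)^{-1}$ is a bulk rule, with coupling $O(\varepsilon)$; the constant factor is absorbed by renaming $\varepsilon$.

The Jacobian of $S'_B$ is $\prod_i(1+\varepsilon\sigma'(p_i))$. Let $x^*$ have all coordinates equal to $0$ in the first chain and to $\frac12$ in the second. It is a fixed point of $R_\Lambda$, with contraction rate

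$$-hL,\qquad h=\log\frac{1+\varepsilon}{1-\varepsilon}>0.$$

We stabilize each of the two chains with its own controller.

Let $v$ be the coordinate newly computed at each step, namely $q$ in the first chain and $p$ in the second, and let $v^*$ be its value at $x^*$. In both chains the linearization is

$$v(t+1)=(c_0+c_1\mathcal A)\,v(t)-c_2\,v(t-1).$$

Here $\mathcal A$ is the adjacency matrix of $\{1,\dots,L\}$, and $c_0=4+O(\varepsilon)$, $c_2=1+O(\varepsilon)$, $0\ne c_1=O(\varepsilon)$.

Fix $\lambda<\rho_1<\rho_2<\min(\rho,\lambda+1)$. We add $\varepsilon\sin e_1$ to the new value of $v_1$, and let real variables $e_1,\dots,e_n$ evolve by

$$e_j'=\rho_2\sin e_{j+1}+\alpha_j\,\sigma(v_1-v^*)+\beta_j\sin e_1,\qquad e_{n+1}=0.\tag{6.2}$$

If $\sum_j(|\alpha_j|+|\beta_j|)$ is small enough, then $\|\partial_ee'\|\le\rho$ and (H1)–(H4) hold, with $K$ independent of $L$ and $n$. The point $z^*=(x^*,0)$ is fixed, and $\eta_{V_0}(z^*)=-hL$. We must choose the coefficients so that $z^*$ is attracting.

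Put

$$\alpha(w)=\sum_j\alpha_j\rho_2^{j-1}w^j,\qquad\beta(w)=\sum_j\beta_j\rho_2^{j-1}w^j,\qquad D_L(w)=\det\big(1-w(c_0+c_1\mathcal A)+c_2w^2\big).$$

An eigenvector of the linearized system with eigenvalue $1/w$ has $(v,e_1)\ne0$ and satisfies

$$\big(1-w(c_0+c_1\mathcal A)+c_2w^2\big)v=\varepsilon we_1\,(1,0,\dots,0),\qquad e_1=\alpha(w)v_1+\beta(w)e_1.$$

Hence $w$ is a zero of

$$(1-\beta)D_L-\alpha N_L,\qquad N_L=\varepsilon wD_{L-1}.\tag{6.3}$$

The recursion $D_L=(1-c_0w+c_2w^2)D_{L-1}-c_1^2w^2D_{L-2}$, with $D_0=1$ and $D_L(0)=1$, shows that $D_L$ and $N_L$ have no common zero. The spectrum of $\mathcal A$ lies in $[-2,2]$, so the reciprocals of the zeros of $D_L$ have modulus at most $\lambda+O(\varepsilon)$. For small $\varepsilon$, independently of $L$, there is thus no zero of $D_L$ in the disk $\mathcal D=\{|w|\le1/\rho_1\}$.

Given $\vartheta>0$, there is a real polynomial $P$ with

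$$P(0)=1,\qquad P(w)\ne0\ \text{ for }|w|\le1,\qquad|P/D_L-1|<\vartheta\ \text{ on }\mathcal D.$$

To obtain it, exponentiate a long Taylor polynomial of $\log D_L$. This gives an entire function without zeros, and we take a long Taylor polynomial of that function.

For $m\ge1$ let $q_m$ be the real polynomial of degree less than $2L$ such that $N_Lw^mq_m\equiv-P$ modulo $D_L$. It exists because $N_Lw^m$ is prime to $D_L$. Multiplication by $w^{-1}$ modulo $D_L$ has spectral radius less than $\rho_1$. Therefore $\rho_1^{-m}q_m\to0$, and $w^mq_m\to0$ uniformly on $\mathcal D$. Set

$$\alpha=w^mq_m,\qquad\beta=1-\frac{P+\alpha N_L}{D_L}.$$

Both are polynomials vanishing at $0$. For large $m$ both are bounded by $2\vartheta$ on $\mathcal D$, and Cauchy's estimates give

$$\sum_j(|\alpha_j|+|\beta_j|)\le\frac{4\vartheta\rho_1\rho_2}{\rho_2-\rho_1},$$

which is as small as we wish. With this choice (6.3) equals $P$. So every eigenvalue has modulus less than $1$, and $z^*$ is attracting.

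After one step all orbits lie in a compact set, so natural states exist. An everywhere positive initial density gives positive weight to the basin of $z^*$. Each natural state $\mu$ generated by it therefore has an atom at $z^*$, where $X_V=-hLT$. If (2.8) held, the choice $\mathcal J=\{hLT\}$ would give

$$\mu(\{z^*\})\le e^{-hLT+C(L+2T)}.$$

For $L>2C/h$ the right side tends to $0$ as $T\to\infty$, which is a contradiction. ∎
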